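\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{Optimal local stability estimates for monochromatic inverse acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stability estimates for three-dimensional inverse acoustic scattering at one frequency without assuming that the refractive index is globally smooth. Let $\delta$ be the data error, and let $L\sim\ln\delta^{-1}$ for near-field data and $L\sim\ln\delta^{-1}/\ln\ln\delta^{-1}$ for far-field data. In a connected region that reaches the exterior of the scatterer and in which the index is $C^s$, the pointwise error is $O(L^{-s})$, even if the index is merely bounded elsewhere. In an enclosed region the error is $O(L^{-\min(s,\,2s_0+4)})$, where $s_0\ge0$ is the global smoothness. Both rates are optimal. In particular, a bounded but rough shell limits the exponent inside it to $4$. The results improve the estimates of [M.I.~Isaev, R.G.~Novikov, SIAM J. Math. Anal., 45(3), 2013, 1495--1504] in both the hypotheses and the rates.
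\end{abstract}

\section{Introduction}
This paper concerns the time-harmonic acoustic equation
\begin{equation}\label{eq}
\Delta\psi+\omega^2n(x)\psi=0,\qquad x\in\R^3,
\end{equation}
at a fixed frequency $\omega>0$. Our standing assumptions on the refractive index are
\begin{equation}\label{adm}
\|1-n\|_{\LL^\infty(\R^3)}\le C_n,\qquad \operatorname{Im}n\ge0,\qquad \operatorname{supp}(1-n)\subset B_{r_1},
\end{equation}
where $C_n,r_1>0$ are fixed and $B_r=\{|x|<r\}$.

Let $G^+(x,y)$ be the outgoing fundamental solution of $\Delta+\omega^2n$ with pole $y$, and fix $r>r_1$. The near-field inverse problem is the following.

\begin{Problem}
Recover $n$ from the restriction of $G^+$ to $\partial B_r\times\partial B_r$.
\end{Problem}

The scattering amplitude $f$ is defined on $\mathcal M_\omega=\{(k,l)\in\R^3\times\R^3:|k|=|l|=\omega\}$ through the solutions of \eqref{eq} of the form
\[
\psi^+(x,k)=e^{ikx}-2\pi^2\frac{e^{i\omega|x|}}{|x|}f\Big(k,\omega\frac{x}{|x|}\Big)+o(|x|^{-1}),\qquad |x|\to\infty.
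\]
It is the datum of the far-field inverse problem.

\begin{Problem}
Recover $n$ from $f$.
\end{Problem}

Uniqueness for these problems is due to Novikov \cite{N88}. Logarithmic stability was proved by Stefanov \cite{St} and by H\"ahner and Hohage \cite{HH}. Put $\Lambda=\ln(3+\delta^{-1})$, where $\delta$ bounds the $\LL^2$ difference of the data. For $1-n_j$ bounded in $\mathbb W^{m,1}(\R^3)$, $m>3$, Isaev and Novikov \cite{IN} proved $\|n_1-n_2\|_{\LL^\infty}\le C\Lambda^{-(m-3)/3}$ for Problem 1.1, and the same estimate with an arbitrarily small loss in the exponent for Problem 1.2. They suggested that the exponent $m-3$ could be reached.

Estimates of this kind need smoothness in the whole space. One jump or one rough inclusion removes the benefit of smoothness everywhere. We determine what remains true if smoothness is known only on an open set $U$.

Every statement below is made for each of the two cases
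\begin{align}
\|G_1^+-G_2^+\|_{\LL^2(\partial B_r\times\partial B_r)}&\le\delta, & L&=\Lambda;\label{near}\\
\|f_1-f_2\|_{\LL^2(\mathcal M_\omega)}&\le\delta, & L&=\Lambda/\ln(3+\Lambda),\label{far}
\end{align}
where $\delta>0$ and $G_j^+,f_j$ are the data of $n_j$. In either case we say that the data are \emph{$\delta$-close}. For $s=i+\theta$, with an integer $i\ge0$ and $0<\theta\le1$, we write $C^s$ for the H\"older space $C^{i,\theta}$. By convention, $C^0=\LL^\infty$.

\begin{Theorem}\label{T1}
Let $s>0$, let $U\subset\R^3$ be a connected open set not contained in $\bar B_{r_1}$, and let $K\subset U$ be compact. There is $C=C(s,U,K,\omega,r_1,r,C_n)$ such that
\begin{equation}\label{est1}
\|n_1-n_2\|_{\LL^\infty(K)}\le CL^{-s}
\end{equation}
whenever $n_1,n_2$ satisfy \eqref{adm}, have $\delta$-close data, and $\|n_1-n_2\|_{C^s(U)}\le C_n$.
\end{Theorem}

\begin{Theorem}\label{T2}
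Let $s>0$ and $0\le s_0\le s$, let $U\subset\R^3$ be any open set, and let $K\subset U$ be compact. There is $C=C(s,s_0,U,K,\omega,r_1,r,C_n)$ such that
\begin{equation}\label{est2}
\|n_1-n_2\|_{\LL^\infty(K)}\le CL^{-\min(s,\,2s_0+4)}
\end{equation}
whenever $n_1,n_2$ satisfy \eqref{adm}, have $\delta$-close data, and
\begin{equation}\label{hyp2}
\|1-n_j\|_{C^{s_0}(\R^3)}\le C_n,\qquad \|1-n_j\|_{C^s(U)}\le C_n,\qquad j=1,2.
\end{equation}
\end{Theorem}

Neither rate can be improved.

\begin{Theorem}\label{T3}
Let $s>0$ and $0\le s_0\le s$.

{\rm(a)} Let $x_0\in B_{r_1}\setminus\{0\}$ and $C_n>0$. There is $c>0$ such that, for every small $\delta$, some $n_1,n_2$ satisfy \eqref{adm} and \eqref{hyp2} with $U=\R^3$, have $\delta$-close data, and obey $|n_1(x_0)-n_2(x_0)|\ge cL^{-s}$. If $s=m-3$ is an integer, one can also require $\|1-n_j\|_{\mathbb W^{m,1}(\R^3)}\le C_n$.

{\rm(b)} Let $0<r'<r''<r_1$ and $U=B_{r'}\cup\{|x|>r''\}$. There are $C_n,c>0$ such that, for every small $\delta$, some real, positive, radial $n_1,n_2$ satisfy \eqref{adm} and \eqref{hyp2}, have $\delta$-close data, and obey
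\[
|n_1(x)-n_2(x)|\ge cL^{-(2s_0+4)}\qquad\text{for all }x\in B_{r'}.
\]
\end{Theorem}

Thus, if $U\Subset B_{r_1}$, $K$ has interior points and $C_n$ is large enough, the worst error under the hypotheses of Theorem \ref{T2} has exactly the order in \eqref{est2}. In the example for (b), a rough shell hides a small dilation of the medium it encloses. Theorem \ref{T1} shows that a smooth channel through the shell, however narrow, restores the exponent $s$. Jumps across known interfaces cause no loss either.

\begin{Corollary}\label{Cor}
Let $s>0$, and let $D_1,\dots,D_J$ be fixed disjoint bounded Lipschitz domains covering $B_{r_1}$ up to a null set. If $n_1,n_2$ satisfy \eqref{adm}, have $\delta$-close data, and $\|n_1-n_2\|_{C^s(D_i)}\le C_n$ for all $i$, then $\|n_1-n_2\|_{\LL^\infty(\R^3)}\le CL^{-s}$.
\end{Corollary}

\begin{Remark}
The space $\mathbb W^{m,1}$ embeds locally in $C^{m-3}$. Hence $C^s(U)$ may be replaced by $\mathbb W^{m,1}(U)$ in Theorems \ref{T1} and \ref{T2}, with $s=m-3$. The special case $U=\R^3$ of Theorem \ref{T1} gives both theorems of \cite{IN} with the optimal bound $CL^{-(m-3)}$.
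\end{Remark}

Under global smoothness assumptions, the exponent $m-3$ for Dirichlet-to-Neumann data is due to Novikov \cite{N11}; for related estimates see \cite{I13,IN14,HW}. Wang and Liao \cite{WL} recently obtained the optimal exponent $s-t$ for the $H^t$ error of real potentials in $H^s(\R^3)$, with integer $s\ge2$, from near-field data, even without phase. Iterated logarithms in far-field estimates appear in Ramm \cite{R}. For instability results see \cite{M,I10}, and for piecewise smooth potentials in the plane see \cite{T}. We know of no earlier estimate in three dimensions whose exponent is governed by local smoothness, and the threshold $2s_0+4$ appears to be new.

Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. The ingredients are as follows.
\begin{enumerate}
\item Close data give a map from solutions for $n_2$ to approximate solutions for $n_1$. Using Faddeev functions (Section 2), we show that this map is local up to tails $e^{-cL|x-y|}$. For exact data, locality of such a transfer map underlies the recent uniqueness proofs \cite{O,CJLT}. Our argument is different: it decomposes solutions in the spirit of Ehrenpreis \cite{E}.
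\item The symbol of this map is holomorphic in the complex frequency and therefore satisfies an overdetermined system (Section 3). Lemma \ref{Lkorn} is a quantitative form, for the conformal Killing operator, of representation formulas of the type given by Smith \cite{Sm}.
\item The examples use Mandache's one-sided angular oscillations \cite{M} for (a), and the Miura and Darboux transformations for (b). Darboux transformations of Maxwell's fish-eye were considered, for another purpose, in \cite{Ro}.
\end{enumerate}

Constants $C,c>0$ may change from line to line and never depend on $\delta$ or on the pair $n_1,n_2$. We assume that $\delta$ is small, since otherwise the upper bounds follow from \eqref{adm}. Products of vectors, such as $\zeta x$ and $\zeta^2$, are bilinear.

\section{Faddeev functions}
In case \eqref{far} put $r=2r_1$. Let $R=4r$ and $\Omega=B_{R+2}$, and fix $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ on $B_{R+1}$. Set
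\[
q_j=-\omega^2\chi_0n_j,\qquad P_j=-\Delta+q_j,\qquad w=q_1-q_2=\omega^2(n_2-n_1).
\]
In this section $P=-\Delta+q$, where $q$ is any function supported in $\Omega$ with $|q|\le C$.

For $\alpha\in\R^3\setminus\{0\}$ let $\tau=|\alpha|$, $x_\parallel=\alpha x/\tau$ and $x_\perp=|\alpha\times x|/\tau$. We use the zero-energy Green function of Faddeev \cite{F} in the form
\[
G_\alpha(x)=\frac1{4\pi|x|}-\frac1{4\pi}\int_0^\tau e^{tx_\parallel}J_0(tx_\perp)\,dt.
\]
The integral is harmonic, so $G_\alpha$ is a fundamental solution of $-\Delta$. We also write $G_\alpha$ for convolution with this function.

\begin{Lemma}\label{LG}
There is $\tau_0$ such that, for $|\alpha|\ge\tau_0$, the series $G^q_\alpha=\sum_{i\ge0}(-G_\alpha q)^iG_\alpha$ defines a right inverse of $P$ on functions $g$ with $e^{-\alpha x}g\in\LL^1\cap\LL^\infty$, and
\begin{equation}\label{G}
\|e^{-\alpha x}G^q_\alpha g\|_{\infty}\le C\sup_x\int\frac{e^{-\alpha y}|g(y)|}{|x-y|}\,dy .
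\end{equation}
Its transpose is $G^q_{-\alpha}$. If $u$ has compact support and $u,\Delta u$ are bounded, then $G_\alpha^qPu=u$.
\end{Lemma}

\begin{proof}
Since $|x|^{-1}=\int_0^\infty e^{-t|x_\parallel|}J_0(tx_\perp)dt$,
\[
4\pi e^{-\alpha x}G_\alpha(x)=
\begin{cases}
\int_0^\infty e^{-t|x_\parallel|}J_0((\tau+t)x_\perp)\,dt,&x_\parallel<0,\\[2pt]
e^{-\tau x_\parallel}|x|^{-1}-\int_0^\tau e^{-tx_\parallel}J_0((\tau-t)x_\perp)\,dt,&x_\parallel>0.
\end{cases}
\]
Both integrals are bounded by $1/|x_\parallel|$. They are also bounded by $C/x_\perp$, because $J_0$ has a bounded primitive. Hence $|e^{-\alpha x}G_\alpha|\le C/|x|$. For a fixed direction of $\alpha$, dominated convergence gives $e^{-\alpha x}G_\alpha\to0$ as $\tau\to\infty$, first almost everywhere and then in $\LL^1_{\rm loc}$. By rotation invariance the latter convergence is uniform in the direction. So $qG_\alpha$ has norm at most $1/2$ on $e^{\alpha x}\LL^\infty(\Omega)$ for large $\tau$, which proves \eqref{G}. The last two assertions follow from $G_{-\alpha}(x)=G_\alpha(-x)$ and $G_\alpha Pu=(1+G_\alpha q)u$.
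\end{proof}

For $z\in\R^3$ and large $\rho$ put
\[
\|u\|_{z,\rho}=\sup_y e^{-\rho|y-z|}|u(y)|.
\]
We shall use the standard interior estimate
\begin{equation}\label{grad}
|\nabla u(x)|\le C\sup_{|y-x|\le1/\rho}\big(\rho|u(y)|+\rho^{-1}|\Delta u(y)|\big).
\end{equation}

Let $\alpha_1,\dots,\alpha_4$ be the vertices of a regular tetrahedron with $|\alpha_i|=6\rho$. Its edges lie outside $B_\rho$, and $\max_i\alpha_iy\ge2\rho|y|$. The partition of unity $\chi_i(y)=e^{\alpha_iy}/\sum_{j}e^{\alpha_jy}$ therefore satisfies
\begin{equation}\label{chi}
|\partial^\nu\chi_i|\le C_\nu\rho^{|\nu|}\chi_i,\qquad \chi_i(y)e^{\rho|y|}\le e^{\alpha_iy-\rho|y|}.
\end{equation}
Define $T_z^qg=\sum_{i=1}^4G^q_{\alpha_i}\big(\chi_i(\cdot-z)g\big)$. This operator depends smoothly on $z$. By \eqref{G} and \eqref{chi},
\begin{equation}\label{T}
PT_z^qg=g,\qquad \|\partial_z^\nu T_z^qg\|_{z,6\rho}\le C_\nu\rho^{|\nu|-2}\|g\|_{z,\rho}.
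\end{equation}
In particular, $P\partial_z^\nu T_z^qg=0$ for $\nu\ne0$.

\begin{Lemma}\label{Ldec}
Let $Pu=0$ in $\R^3$ and $\|u\|_{z,\rho}\le1$. Then $u$ is a sum of at most $C\rho$ solutions $u'$ of $Pu'=0$, each satisfying $|u'(y)|\le Ce^{\alpha(y-z)+|y-z|}$ for some $\alpha$ with $\rho\le|\alpha|\le6\rho$.
\end{Lemma}

\begin{proof}
Translate $z$ to the origin and put $g_i=P(\chi_iu)$. Then $\sum g_i=0$, and $|g_i|\le C\rho^2\chi_ie^{\rho|y|}$ by \eqref{grad}. We have
\[
u=\sum_i\big(\chi_iu-G^q_{\alpha_i}g_i\big)+\sum_{i,j}\big(G^q_{\alpha_i}-G^q_{\alpha_j}\big)(\chi_jg_i).
\]
The terms of the first sum are solutions bounded by $Ce^{\alpha_iy}$. For every $\alpha$ on the edge $[\alpha_i,\alpha_j]$,
\[
|\chi_jg_i|\le C\rho^2\min(\chi_i,\chi_j)e^{\rho|y|}\le C\rho^2e^{\alpha y-\rho|y|},
\]
so $|G^q_\alpha(\chi_jg_i)|\le Ce^{\alpha y}$. Divide the edge into $O(\rho)$ segments $[\alpha,\alpha']$ of length at most $1$. The differences $(G^q_\alpha-G^q_{\alpha'})(\chi_jg_i)$ are solutions with the required bound.
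\end{proof}

\begin{Lemma}\label{Lharm}
If $u$ is harmonic in $\R^3$ and $\|u\|_{z,\rho}\le1$, then $u(y)=\int e^{\zeta(y-z)}d\mathfrak m(\zeta)$ for a measure $\mathfrak m$ of total variation at most $C$ on $\{\zeta\in\mathbb C^3:\zeta^2=0,\ |\zeta|=3\sqrt2\rho\}$.
\end{Lemma}

\begin{proof}
Let $z=0$ and expand $u=\sum u_\ell$ in homogeneous harmonic polynomials. Projection on the sphere of radius $\ell/\rho$ gives $|u_\ell|\le(2\ell+1)(e\rho)^\ell/\ell!$ on the unit sphere. By Laplace's integral for the Legendre polynomial, $u_\ell(y)$ is the mean of $(2\ell+1)u_\ell(\theta)((\theta+i\theta')y)^\ell$ over orthonormal pairs $\theta,\theta'$. Also, $X^\ell$ is the mean of $\ell!\,t^{-\ell}e^{tX}$ over $|t|=3\rho$. Taking $\zeta=t(\theta+i\theta')$ gives a measure of variation at most $\sum(2\ell+1)^2(e/3)^\ell$.
\end{proof}

\section{Holomorphic symbols}
A \emph{symbol} is a function $a(x,\zeta)$, holomorphic in a ball $\{\zeta\in\mathbb C^3:|\zeta|<\rho\}$, and bounded and rapidly decreasing in $x\in\R^3$ uniformly in $\zeta$. Put
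\[
|a|_\rho(x)=\sup_{|\zeta|<\rho}|a(x,\zeta)|,\qquad
|a|'_\rho(x)=\sup_{|\zeta|<\rho,\ \zeta^2=0}|a(x,\zeta)|,\qquad
D=\Delta_x+2\zeta\nabla_x .
\]
Under the Fourier transform $\hat a(p)=\int e^{-ipx}a\,dx$, the operator $D$ becomes multiplication by $2i\zeta p-p^2$.

Fix $\phi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Let $\Pi_\lambda$ be the Fourier multiplier $\phi(p/\lambda)$ in $x$, and let $\Pi_0=0$. Below, $M$ is arbitrarily large, constants may depend on $M$, and $\gamma\in(0,1/4)$ is a sufficiently small absolute constant.

The cone $\zeta^2=0$ is the image of the map
\[
Z(v)=\big(v_1^2-v_2^2,\ i(v_1^2+v_2^2),\ 2v_1v_2\big),\qquad v\in\mathbb C^2,\qquad |Z(v)|=\sqrt2\,|v|^2 .
\]

\begin{Lemma}\label{Lext}
Let $a,h,w$ be symbols, with $w$ independent of $\zeta$. Let $E\in\mathbb C$, $|E|\le\gamma^2\rho^2$, and suppose that $Da=w+h$ for $\zeta^2=E$. Then
\begin{equation}\label{ext}
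|\Pi_{\gamma\rho}w|\le C\Big(\frac{\rho^3}{(1+\rho|x|)^{M}}+\frac{|E|\rho^{-2}}{(\rho^{-1}+|x|)^{3}}\Big)*|h|_\rho .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\lambda=\gamma\rho$ and $0<|p|\le2\lambda$. Consider the circle
\[
\zeta=-ip/2+t\theta,\qquad t^2=E+p^2/4,
\]
where $\theta$ runs over the real unit vectors orthogonal to $p$. On it, $\zeta^2=E$, $2i\zeta p=p^2$ and $|\zeta|<\rho$. Write $h=\sum h_\nu(x)\zeta^\nu$, so that $|h_\nu|\le(2/\rho)^{|\nu|}|h|_\rho$. Averaging the transformed equation over the circle gives
\[
\hat w(p)=-\sum_\nu m_\nu(p)\hat h_\nu(p),
\]
where $m_\nu(p)$ is the mean of $\zeta^\nu$.

Odd powers of $t\theta y$ have mean zero, and the mean of $(t\theta y)^{2j}$ is
\[
4^{-j}\binom{2j}{j}\Big(\frac{(p\times y)^2}{4}+E\frac{(p\times y)^2}{p^2}\Big)^j .
\]
Hence $\lambda^{-|\nu|}m_\nu(\lambda p)$ is a polynomial of degree at most $2|\nu|$ in $p$, $p/|p|$ and $E\lambda^{-2}$. The moduli of its coefficients sum to at most $C_0^{|\nu|}$, with $C_0$ absolute. Every monomial containing $p/|p|$ also contains $E\lambda^{-2}$.

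The inverse Fourier transform of $\phi(p)p^\beta$ is bounded by $C3^{|\beta|}(1+|x|)^{-M}$. By dyadic decomposition at $p=0$, that of $\phi(p)p^\beta(p/|p|)^{\beta'}$ is bounded by $C3^{|\beta|+|\beta'|}(1+|x|)^{-3}$. After rescaling, the term with index $\nu$ is bounded by $(18C_0\gamma)^{|\nu|}$ times the right side of \eqref{ext}. These factors are summable for small $\gamma$.
\end{proof}

\begin{Lemma}\label{Lell}
Let $a,F$ be symbols with $Da=F$ for $\zeta^2=0$. For $0\le\lambda\le\rho$,
\[
|(1-\Pi_\lambda)a|'_{\gamma\rho}\le C\rho^{-1}\big(|x|^{-2}(1+\lambda|x|)^{-M}\big)*|F|'_\rho .
\]
\end{Lemma}

\begin{proof}
Fix $\zeta=Z(v)$ with $|\zeta|<\gamma\rho$. For $|p|\ge\rho/8$ we have $|2i\zeta p-p^2|\ge p^2/2$, and we divide by $2i\zeta p-p^2$ directly.

Suppose that $|p|\le\rho/4$ and $|p_j|>|p|/2$; the latter holds for some $j$ if $p\ne0$. Write $\xi_j=\frac\rho2(\mathbf e_j+i\mathbf e_{j+1})=Z(v^j)$, with indices modulo $3$, and put $\zeta(t)=Z(v+tv^j)$. For $|t|\le1$ we have $\zeta(t)=t^2\xi_j+O(\sqrt\gamma\rho)$, so $|\zeta(t)|<\rho$. Since $|\xi_jp|\ge\rho|p|/4$,
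\[
|2i\zeta(t)p-p^2|\ge\rho|p|/8\qquad\text{for }|t|=1.
\]
By holomorphy, $\hat a(p,\zeta)$ is the mean of $\hat F(p,\zeta(t))/(2i\zeta(t)p-p^2)$ over $|t|=1$.

Combine these formulas using a cutoff in $|p|/\rho$ and a conical partition of unity. Then $(1-\Pi_\lambda)a(\cdot,\zeta)$ is a sum of four averages of Fourier multipliers applied to functions bounded by $|F|'_\rho$. The multipliers vanish for $|p|<\lambda$, and their derivatives of order $\nu$ are $O(\rho^{-1}|p|^{-1-|\nu|})$. Dyadic decomposition gives the stated bound for their kernels.
\end{proof}

The next lemma is where connectedness enters.

\begin{Lemma}\label{Lkorn}
Let $V$ be open and connected, $K\subset V$ compact, and $V_0\Subset V$ a ball. There are $c,C>0$ such that every symbol $a$ which is smooth in $x$ satisfies
\[
\sup_K|a|'_{c\rho}\le C\sup_{V_0}|a|'_\rho+C\rho^{-1}\sup_V|\zeta\nabla a|'_\rho .
\]
\end{Lemma}

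\begin{proof}
Let $a_\ell$ be the homogeneous part of $a$ of degree $\ell$ in $\zeta$, and let $F_\ell=\zeta\nabla a_\ell$. Cauchy's inequalities give $|a_\ell|_1'\le\rho^{-\ell}|a|'_\rho$ and $|F_\ell|_1'\le\rho^{-\ell-1}|\zeta\nabla a|'_\rho$. It suffices to prove, for any two balls $V_0\subset V_1$,
\begin{equation}\label{korn}
\sup_{V_1}|a_\ell|'_1\le C^{\ell+1}\Big(\sup_{V_0}|a_\ell|'_1+\sup_{V_1}|F_\ell|'_1\Big).
\end{equation}
Indeed, one then applies \eqref{korn} along finitely many chains of balls covering $K$, multiplies by $(c\rho)^\ell$, and sums over $\ell$.

Let $\xi=Z(v^0)$ and $\zeta=Z(v^1)$ be unit vectors, and put $\zeta(t)=Z(v^0+t(v^1-v^0))$. Write $\zeta(t)\nabla=X-tY(t)$, where $X=\xi\nabla$ and $Y(t)$ is affine in $t$. Then
\[
\big(X^{2\ell+1}-(tY)^{2\ell+1}\big)a_\ell(\cdot,\zeta(t))=\sum_{j=0}^{2\ell}X^{2\ell-j}(tY)^jF_\ell(\cdot,\zeta(t)).
\]
The polynomial $a_\ell(\cdot,\zeta(t))$ has degree at most $2\ell$ in $t$. So the coefficients of $t^0,\dots,t^{2\ell}$ on the left sum to $X^{2\ell+1}a_\ell(\cdot,\zeta)$. Computing the same coefficients on the right by Cauchy's formula on $|t|=1$, we obtain
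\[
X^{2\ell+1}a_\ell(\cdot,\zeta)=\sum_{|\beta|=2\ell}\partial^\beta H_\beta,\qquad \sum_\beta|H_\beta|\le C^{\ell+1}|F_\ell|_1' .
\]

Choose three linearly independent such vectors $\xi$, with corresponding operators $X_1,X_2,X_3$, and let $N=6\ell+1$. Every monomial of degree $N$ in the $X_i$ contains some $X_i^{2\ell+1}$. Thus $u=a_\ell(\cdot,\zeta)$ satisfies, for $|\nu|=N$,
\begin{equation}\label{fin}
\partial^\nu u=\sum_{|\beta|=N-1}\partial^\beta H_{\nu\beta},\qquad \sum_\beta|H_{\nu\beta}|\le C^N|F_\ell|'_1 .
\end{equation}

Take $\phi_N\in C_c^\infty(V_0)$ with integral $1$ and $|\partial^\beta\phi_N|\le C(CN)^{|\beta|}$ for $|\beta|\le N$. Such a function is obtained by convolving a fixed bump with $N$ mollifiers of width $c/N$. For $x\in V_1$, integrate Taylor's formula
\[
u(x)=\sum_{|\nu|<N}\frac{(x-y)^\nu}{\nu!}\partial^\nu u(y)
+\sum_{|\nu|=N}\frac{N(x-y)^\nu}{\nu!}\int_0^1t^{N-1}(\partial^\nu u)(x+t(y-x))\,dt
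\]
against $\phi_N(y)dy$. Insert \eqref{fin}, and note that for $|\beta|=N-1$
\[
t^{N-1}(\partial^\beta H)(x+t(y-x))=\partial_y^\beta\big[H(x+t(y-x))\big].
\]
Integrate by parts in $y$ in both sums. We have $|\partial_y^\beta((x-y)^\nu\phi_N)|\le C^NN^{|\nu|}$ for $|\beta|\le|\nu|\le N$, and $\sum_\nu N^{|\nu|}/\nu!=e^{3N}$. This proves \eqref{korn}.
\end{proof}

\begin{Lemma}\label{Ldiv}
Every symbol satisfies $|a|_{\rho/4}\le C\rho^{-2}|\zeta^2a|_\rho$. There are also linear maps $a\mapsto a'$ and $a\mapsto g$, acting only in $\zeta$, such that
\[
a=a'+\zeta^2g,\qquad |a'|_{\gamma\rho}\le C|a|'_\rho,\qquad |g|_{\gamma\rho}\le C\rho^{-2}|a|_\rho .
\]
\end{Lemma}

\begin{proof}
The first assertion follows from the maximum principle on the disc $|\zeta_1|\le\rho/2$. It holds equally with $\zeta_1^2+\zeta_2^2$ in place of $\zeta^2$.

Let $a'=a^{(0)}+a^{(1)}\zeta_3$ be the linear interpolant of $a$ at $\zeta_3=\pm t$, where $t^2=-\zeta_1^2-\zeta_2^2$. Its coefficients are even in $t$, hence holomorphic in $(\zeta_1,\zeta_2)$ in the ball of radius $\rho/2$. There $|a^{(0)}|\le|a|'_\rho$ and $|t^2a^{(1)}|\le\rho|a|'_\rho$. The function $g=(a-a')/\zeta^2$ is a second divided difference of $a$, so it is holomorphic. Apply the first assertion to $a^{(1)}$ and then to $g$.
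\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}
\noindent{\it 4.1. Preliminaries.}
Let $v_j=\omega^2(1-n_j)$, $G_0^+(x)=-e^{i\omega|x|}/(4\pi|x|)$, and $S_j=(1-G_0^+v_j)^{-1}$ on $\LL^2(B_{r_1})$. These inverses exist by the Fredholm alternative. Indeed, an outgoing solution of \eqref{eq} vanishes outside $B_{r_1}$ by $\operatorname{Im}n\ge0$ and Rellich's lemma, and then everywhere by Lemma \ref{LG}.

The inverses are bounded uniformly under \eqref{adm}. Otherwise, weak-$*$ compactness of the potentials and compactness of $G_0^+$ would give a nonzero solution of $u=G_0^+vu$ with $v$ bounded and $\operatorname{Im}v\le0$, which the same argument excludes.

Define the bounded bilinear form
\[
Q(u,u')=\int w\,(S_1u)(S_2u')\,dx .
\]
The resolvent identity gives
\begin{equation}\label{Q}
\begin{aligned}
(G_1^+-G_2^+)(x,y)&=Q\big(G_0^+(x-\cdot),G_0^+(y-\cdot)\big),\\
(f_1-f_2)(k,l)&=(2\pi)^{-3}Q(e^{-il\,\cdot},e^{ik\,\cdot}).
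\end{aligned}
\end{equation}
A \emph{partial wave} of degree $\ell$ is a function $j_\ell(\omega|x|)Y_\ell(x/|x|)$, where $j_\ell$ is the spherical Bessel function and $Y_\ell$ is any spherical harmonic of degree $\ell$.

The data enter the upper bounds only through the following lemma; compare \cite[Lemma 3.2]{HH} and \cite{St}.

\begin{Lemma}\label{Ldata}
There is $c_1>0$ such that all bounded solutions of $P_ju_j=0$ in $B_R$ satisfy
\[
\Big|\int wu_1u_2\,dx\Big|\le Ce^{-c_1L}\|u_1\|_{\LL^\infty(B_R)}\|u_2\|_{\LL^\infty(B_R)} .
\]
\end{Lemma}

\begin{proof}
Let both norms equal $1$. The function $u_j^0=u_j-G_0^+v_ju_j$ is a uniformly bounded solution of the Helmholtz equation in $B_R$, and $u_j=S_ju_j^0$. Expand $u_j^0=\sum_\ell u_{j\ell}$ in partial waves, with angular factors $Y_{j\ell}$. We use the standard asymptotics \cite[Chapter 2]{CK}
\begin{equation}\label{bessel}
j_\ell(t)\sim\frac{t^\ell}{(2\ell+1)!!},\qquad |h^{(1)}_\ell(t)|\sim\frac{(2\ell-1)!!}{t^{\ell+1}},\qquad \ell\to\infty,
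\end{equation}
of which the first is uniform for bounded $t$. Orthogonality gives
\[
\|Y_{j\ell}\|_{\LL^2}\le C(\ell+1)^{1/2}(2\ell+1)!!\,(\omega R)^{-\ell},\qquad \|u_{j\ell}\|_{\LL^2(B_{r_1})}\le C2^{-\ell}.
\]

In $B_r$, the wave $u_{j\ell}$ is the single-layer potential on $\partial B_r$ with density $iY_{j\ell}/(\omega r^2h_\ell^{(1)}(\omega r))$, whose norm is at most $C2^{-\ell}$. In case \eqref{near}, formula \eqref{Q} therefore gives $|Q(u_1^0,u_2^0)|\le C\delta$.

The same wave is a superposition of plane waves with density $Y_{j\ell}/(4\pi i^\ell)$. In case \eqref{far}, with $d=\ell+\ell'$, we thus have
\[
|Q(u_{1\ell},u_{2\ell'})|\le C\min\big\{2^{-d},\ \delta\,(C(d+1))^d\big\}.
\]
Use the first bound for $d>L/2$ and the second for $d\le L/2$. Since $(CL)^{L/2}\le e^{\Lambda/2}$ for small $\delta$, the sum is at most $Ce^{-c_1L}$.
\end{proof}

From now on $\rho$ is a fixed small multiple of $L$, always so small that $e^{-c_1L}e^{100(R+2)\rho}\le e^{-\rho}$. The multiple will be decreased finitely many times.

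\medskip
\noindent{\it 4.2. The transfer map and its symbol.}
Fix $\alpha_0$ with $|\alpha_0|=\tau_0$. For solutions of $P_2u=0$ in $\R^3$ define
\[
Au=-\chi_0G^{q_1}_{\alpha_0}(wu).
\]
Then
\begin{equation}\label{A}
P_1Au=-wu+\mathcal Eu,\qquad \|\mathcal Eu\|_\infty\le Ce^{-c_1L}\|u\|_{\LL^\infty(B_R)},
\end{equation}
and both $Au$ and $\mathcal Eu$ are supported in $\Omega$. To see this, let $g$ be bounded and supported in the shell $R<|x|<R+3$. Lemma \ref{Ldata} applies to
\[
\int g\,G^{q_1}_{\alpha_0}(wu)\,dx=\int wu\,G^{q_1}_{-\alpha_0}g\,dx .
\]
It bounds the $\LL^1$ norm of $G^{q_1}_{\alpha_0}(wu)$ in the shell by $Ce^{-c_1L}\|u\|_{\LL^\infty(B_R)}$. Interior estimates give the same bound in $C^1$ on $\operatorname{supp}\nabla\chi_0$, and \eqref{A} follows.

Thus $1+A$ maps solutions for $P_2$ to approximate solutions for $P_1$. We measure its locality by
\[
\eta_\rho(z)=\sup\{|Au(z)|:\ P_2u=0,\ \|u\|_{z,\rho}\le1\}.
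\]
This function is nondecreasing in $\rho$ and vanishes outside $\Omega$. We claim that
\begin{equation}\label{eta0}
\eta_{6\rho}\le C\rho .
\end{equation}
For $z\in\Omega$, decompose $u$ by Lemma \ref{Ldec} with $6\rho$ in place of $\rho$. Each piece satisfies $|P_1Au'(y)|\le Ce^{\alpha(y-z)}$ on $\Omega$, by \eqref{A}. Since $Au'$ has compact support, $Au'=G_\alpha^{q_1}P_1Au'$. Now \eqref{G} gives $|Au'(z)|\le C$, which proves \eqref{eta0}.

Put
\[
\mu(x)=e^{-\rho}+\sup_{|y-x|\le1/\rho}\big(\eta_{6\rho}(y)+\rho^{-2}|w(y)|\big).
\]
By \eqref{grad} and \eqref{A},
\begin{equation}\label{Agrad}
|Au(x)|+\rho^{-1}|\nabla Au(x)|\le C\mu(x)\|u\|_{x,6\rho}.
\end{equation}

Write $T_z=T_z^{q_2}$ and $e_\zeta(y)=e^{\zeta y}$. For $|\zeta|<\rho$, the function $u_{z,\zeta}=e_\zeta-T_zP_2e_\zeta$ solves $P_2u=0$, and $\|u_{z,\zeta}\|_{z,6\rho}\le C|e^{\zeta z}|$. Define
\begin{gather*}
\mathcal Bg(x)=\Big[wT_zg+2\sum_{i=1}^3\partial_{x_i}A(\partial_{z_i}T_zg)+A(\Delta_zT_zg)\Big](x)\Big|_{z=x},\\
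a(x,\zeta)=e^{-\zeta x}(Au_{x,\zeta})(x),\qquad b(x,\zeta)=e^{-\zeta x}\mathcal Be_\zeta(x).
\end{gather*}
By \eqref{T} and \eqref{Agrad},
\begin{equation}\label{B}
|\mathcal Bg(x)|\le C\mu(x)\|g\|_{x,\rho}.
\end{equation}
The map $z\mapsto Au_{z,\zeta}$ is smooth with values in $\mathbb W^{2,p}$ for every finite $p$. The chain rule and \eqref{A} give
\[
P_1(e_\zeta a)(x)=-w(x)e_\zeta(x)+\mathcal B(P_2e_\zeta)(x)+(\mathcal Eu_{x,\zeta})(x).
\]
Since $P_2e_\zeta=(q_2-\zeta^2)e_\zeta$, this is the identity
\begin{equation}\label{main}
\begin{gathered}
Da+\zeta^2(a-b)=w+h,\\
h=q_1a-e^{-\zeta x}\mathcal B(q_2e_\zeta)-e^{-\zeta x}(\mathcal Eu_{x,\zeta})(x).
\end{gathered}
\end{equation}
The functions $a,b,h$ are symbols which vanish for $x\notin\Omega$, and
\begin{equation}\label{abh}
|a|_\rho+|b|_\rho+|h|_\rho\le C\mu .
\end{equation}

Conversely, the values of $a$ on the cone control $\eta$. If $\sigma=c\rho$ with a fixed $c\le1/30$, then
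\begin{equation}\label{rec}
\eta_\sigma\le C|a|'_{30\sigma}+C\rho^{-2}\eta_{6\rho}.
\end{equation}
Indeed, let $P_2u=0$ and $\|u\|_{z,\sigma}\le1$. Form $T_z^0$ with $\sigma$ in place of $\rho$. Then $u^0=u+T_z^0(q_2u)$ is harmonic, and $\|u^0-u\|_{z,6\sigma}\le C\rho^{-2}$. By Lemma \ref{Lharm}, $u^0=\int e^{-\zeta z}e_\zeta\,d\mathfrak m$, where $\mathfrak m$ has variation at most $C$ and is carried by $\{\zeta^2=0,\ |\zeta|<30\sigma\}$. The solution
\[
\tilde u=\int e^{-\zeta z}u_{z,\zeta}\,d\mathfrak m=u^0-T_z(q_2u^0)
\]
satisfies $A\tilde u(z)=\int a(z,\zeta)\,d\mathfrak m$ and $\|\tilde u-u\|_{z,6\rho}\le C\rho^{-2}$. This proves \eqref{rec}.

\medskip
\noindent{\it 4.3. Proof of Theorem \ref{T1}.}
The main step requires no smoothness.

\begin{Proposition}\label{Prop}
Let $V$ be a connected open set not contained in $\bar\Omega$, let $K\subset V$ be compact, and let $M\in\mathbb N$. There are $c,C>0$ such that, for all indices satisfying \eqref{adm} with $\delta$-close data,
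\[
\sup_K\big(\eta_{cL}+|\Pi_{cL}w|\big)\le CL^{-2}\|w\|_{\LL^\infty(V)}+CL^{-M}.
\]
\end{Proposition}

\begin{proof}
Put $W=\|w\|_{\LL^\infty(V)}$ and $\varepsilon=\sup_V\eta_{6\rho}+\rho^{-2}W+\rho^{-M}$. In this proof ``locally'' means uniformly on each fixed compact subset of $V$. By \eqref{abh} and \eqref{eta0}, the symbols $a,h$ are $O(\varepsilon)$ locally and $O(\rho)$ everywhere.

All convolution kernels below decay to any prescribed order at a scale at most $\rho^{-1/4}$. The contribution from a fixed positive distance is therefore $O(\rho^{-M-1})$, and local bounds can be used in the convolutions.

Lemma \ref{Lext} with $E=0$, applied to \eqref{main}, gives
\begin{equation}\label{low}
|\Pi_{\gamma\rho}w|\le C\varepsilon\qquad\text{locally}.
\end{equation}
Hence $F=\Pi_{\gamma\rho}(w+h)$ is locally $O(\varepsilon)$. Let $\lambda=\rho^{1/4}$ and split
\[
a=(1-\Pi_{\gamma\rho})a+(1-\Pi_\lambda)\Pi_{\gamma\rho}a+\Pi_\lambda a .
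\]
On the cone we have $D\Pi_{\gamma\rho}a=F$. By Lemma \ref{Lell}, the first two terms are locally $O(\rho^{-2}W+\rho^{-1}\varepsilon)$ in $|\cdot|'_{\gamma\rho}$. The third satisfies, on the cone,
\[
2\zeta\nabla\Pi_\lambda a=\Pi_\lambda F-\Delta\Pi_\lambda a=O(\rho^{1/2}\varepsilon)\qquad\text{locally}.
\]
It is $O(\rho^{-M-1})$ on a ball $V_0\Subset V\setminus\bar\Omega$, because $a$ vanishes outside $\Omega$. Apply Lemma \ref{Lkorn} in a connected open set $V'\Subset V$ containing $K\cup\bar V_0$. It gives $|\Pi_\lambda a|'_{c\rho}\le C\rho^{-1/2}\varepsilon$ on $K$. By \eqref{rec}, with a smaller $c$,
\begin{equation}\label{step}
\sup_K\eta_{c\rho}\le C\rho^{-1/2}\sup_V\eta_{6\rho}+C\rho^{-2}W+C\rho^{-M}.
\end{equation}

Choose a finite chain of connected open sets, each relatively compact in the next, between a neighbourhood of $K\cup\bar V_0$ and $V$. Starting from \eqref{eta0}, apply \eqref{step} $2M+2$ times along this chain, decreasing $\rho/L$ each time. For a suitable fixed value of $\rho/L$ we obtain $\eta_{6\rho}\le C\rho^{-2}W+C\rho^{-M}$ on the smallest set of the chain. Estimate \eqref{low} on that set completes the proof.
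\end{proof}

Since $w=0$ outside $B_{r_1}$, we may replace $U$ by the connected set $U\cup\{|x|>r_1\}$. The function $w$ remains locally bounded in $C^s$ there. The kernel of $\Pi_\lambda$ is a rescaled Schwartz function with integral $1$ and with all higher moments zero. Taylor's formula therefore gives
\begin{equation}\label{jack}
|w-\Pi_\lambda w|\le C\lambda^{-s}\qquad\text{on compact subsets of }U .
\end{equation}
If $V\Subset V'\Subset U$ are connected open sets not contained in $\bar\Omega$, then Proposition \ref{Prop} and \eqref{jack} yield
\[
\|w\|_{\LL^\infty(V)}\le CL^{-2}\|w\|_{\LL^\infty(V')}+CL^{-s}.
\]
Iterating $\lceil s/2\rceil$ times over such sets containing $K$ proves \eqref{est1}. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $W=\|w\|_\infty$ and $\theta=\min(s,1)$. Proposition \ref{Prop} with $V=\R^3$ gives $|\Pi_{cL}w|\le CL^{-2}W+CL^{-s}$ on $\bigcup D_i$. By interpolation, the $\theta$-H\"older seminorm of $w$ on each $D_i$ is at most $CW^{1-\theta/s}$.

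Choose $x\in D_i$ with $|w(x)|\ge W/2$. For fixed $t$ and large $L$, the cone condition gives a ball of radius $c't/L$, with centre $z$, lying in $D_i$ within distance $t/L$ of $x$. Then
\[
|\Pi_{cL}w(z)-w(x)|\le CW^{1-\theta/s}(t/L)^\theta+CW/t .
\]
Fix $t$ large. We obtain $W\le CW^{1-\theta/s}L^{-\theta}+CL^{-s}$, and so $W\le CL^{-s}$.
\end{proof}

\medskip
\noindent{\it 4.4. Proof of Theorem \ref{T2}.}
We have $\|w\|_\infty\le CL^{-s_0}$. This follows from Theorem \ref{T1} if $s_0>0$ and is trivial otherwise. Proposition \ref{Prop} with $V=\R^3$ gives $|\Pi_{cL}w|\le CL^{-2-s_0}$ on $K$. Together with \eqref{jack}, this settles the case $s\le2$. So let $s>2$. By the same proposition, we can fix $\rho/L$ so that
\begin{equation}\label{mu}
\mu\le C\rho^{-2-s_0}\qquad\text{on }\R^3 .
\end{equation}

Every symbol used below is $O(\rho^{-M}|x|^{-M})$ for $|x|\ge R+3$ and every $M$. Indeed, it is obtained from symbols supported in $\Omega$ by finitely many operations that are either pointwise in $x$ or convolutions at scale $1/\rho$. Convolution integrals may therefore be restricted to $B_{R+3}$, with negligible error.

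\smallskip
\emph{Step 1: smoothing the potential.} Let $q=\Pi_\lambda q_2$, where $\lambda$ is a small fixed multiple of $\rho$, to be chosen in Step 2. Then $|\partial^\nu q|\le C(3\lambda)^{|\nu|}$. For a symbol $g$ put
\begin{equation}\label{sharp}
g\#q=(2\pi)^{-3}\int g(x,\zeta+ip)e^{ipx}\hat q(p)\,dp=\sum_\nu\frac1{\nu!}\,\partial_\zeta^\nu g\;\partial^\nu q .
\end{equation}
Cauchy's inequalities give $|\partial_\zeta^\nu g|_{\sigma/2}\le\nu!(4/\sigma)^{|\nu|}|g|_\sigma$. Hence $|g\#q|_{\sigma/2}\le C|g|_\sigma$ if $\lambda\le\sigma/24$. Define
\[
\mathcal Xg=(D+\zeta^2-q)g,\qquad \mathcal Yg=\zeta^2g-g\#q .
\]
Since $D+\zeta^2=(\nabla+\zeta)^2$, the integral in \eqref{sharp} shows that $\mathcal X\mathcal Y=\mathcal Y\mathcal X$. It also shows that $e^{-\zeta x}\mathcal B(qe_\zeta)=b\#q$. So \eqref{main} becomes
\begin{equation}\label{XY}
\mathcal Xa-\mathcal Yb=w+h_0,
\end{equation}
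where
\[
h_0=(q_1-q)a-e^{-\zeta x}\mathcal B\big((q_2-q)e_\zeta\big)-e^{-\zeta x}(\mathcal Eu_{x,\zeta})(x).
\]
The difference $q_2-q$ is $O(\rho^{-s_0})$ everywhere and $O(\rho^{-s})$ on compact subsets of $U$. By \eqref{B}, \eqref{abh} and \eqref{mu},
\begin{equation}\label{h0}
\begin{aligned}
|h_0|_{\rho/2}&\le C\rho^{-2-2s_0}&&\text{on }\R^3,\\
|h_0|_{\rho/2}&\le C\rho^{-2}(|w|+\rho^{-s})&&\text{on compact subsets of }U.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: reducing the low frequencies of $a$ and $b$.} Equation \eqref{XY} is unchanged when $(a,b)$ is replaced by $(a-\mathcal Yg,\,b-\mathcal Xg)$. We show that after finitely many such replacements
\begin{equation}\label{good}
|\Pi_\sigma a|_\sigma+|\Pi_\sigma b|_\sigma\le C\rho^{-3-2s_0}
\end{equation}
for some fixed multiple $\sigma$ of $\rho$.

Suppose that the left side of \eqref{good} is at most $\varepsilon$ on $\R^3$ for some $\sigma\le\rho/2$, and put $\varepsilon'=\varepsilon+\rho^{-2-2s_0}$. Write \eqref{XY} as
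\[
Da+\zeta^2(a-b)=w+h,\qquad h=qa-b\#q+h_0 .
\]
The spectrum of $q$ lies in $|p|\le2\lambda$. Thus, for $\lambda\le\sigma/24$,
\begin{equation}\label{spec}
\Pi_{\sigma/4}(qa-b\#q)=\Pi_{\sigma/4}\big(q\,\Pi_\sigma a-(\Pi_\sigma b)\#q\big),
\end{equation}
and so $|\Pi_{\sigma/4}h|_{\sigma/2}\le C\varepsilon'$. Lemma \ref{Lext} with $E=0$, applied to $\Pi_{\sigma/4}a$, gives $|\Pi_{\sigma_1}w|\le C\varepsilon'$, where $\sigma_1=\gamma\sigma/2$. Hence $a_1=\Pi_{\sigma_1}a$ and $b_1=\Pi_{\sigma_1}b$ satisfy
\[
Da_1+\zeta^2(a_1-b_1)=F,\qquad |F|_{\sigma/2}\le C\varepsilon' .
\]

In each of the following estimates the radius of the $\zeta$-ball shrinks by an absolute factor. Lemma \ref{Lell}, used with $\Pi_0=0$, gives $a_1=O(\rho^{-1}\varepsilon')$ on the cone. By Lemma \ref{Ldiv},
\[
a_1=a'+\zeta^2g,\qquad a'=O(\rho^{-1}\varepsilon'),\qquad g=O(\rho^{-2}\varepsilon).
\]
The spectrum of $a'$ lies in $|p|\le2\sigma_1$, so Bernstein's inequality gives $Da'=O(\rho\varepsilon')$. The symbol $g'=Dg+a_1-b_1$ satisfies $\zeta^2g'=F-Da'$. Therefore $g'=O(\rho^{-1}\varepsilon')$, again by Lemma \ref{Ldiv}. For $\sigma'\le\sigma_1/2$ we have
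\[
\Pi_{\sigma'}(a-\mathcal Yg)=\Pi_{\sigma'}(a'+g\#q),\qquad
\Pi_{\sigma'}(b-\mathcal Xg)=\Pi_{\sigma'}(a'-g'+qg).
\]
Both are $O(\rho^{-1}\varepsilon')$.

One replacement thus changes $\varepsilon$ to $C\rho^{-1}(\varepsilon+\rho^{-2-2s_0})$ and multiplies $\sigma$ by an absolute constant. Initially $\sigma=\rho/2$ and $\varepsilon=C\rho^{-2-s_0}$, so $\lceil s_0\rceil+1$ replacements give \eqref{good}. The finitely many radii involved do not depend on $\lambda$. We fix $\lambda$ equal to $1/24$ of the smallest one.

\smallskip
\emph{Step 3: freezing the potential.} Let $V\Subset V'\Subset U$ be open, let $z\in V$, and put $E=q_2(z)$. Since $q_2$ is bounded, and Lipschitz near $\bar V$, we have $|q_2(y)-E|\le C|y-z|$ on $\R^3$. Convolution with the derivatives of the kernel of $\Pi_\lambda$ gives
\begin{equation}\label{freeze}
|\partial^\nu(q-E)(x)|\le C(3\lambda)^{|\nu|}(\rho^{-1}+|x-z|)\qquad\text{for all }x,\nu .
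\end{equation}
On the quadric $\zeta^2=E$, equation \eqref{XY} reads
\[
Da=w+h_0+h_1,\qquad h_1=(q-E)a-b\#(q-E).
\]
By \eqref{spec} for $q-E$, together with \eqref{sharp}, \eqref{good} and \eqref{freeze},
\[
|\Pi_{\sigma/4}h_1|_{\sigma/2}(x)\le C\rho^{-3-2s_0}(\rho^{-1}+|x-z|).
\]

Apply Lemma \ref{Lext} to $\Pi_{\sigma/4}a$ with this $E$, and evaluate at $z$. There are three contributions.
\begin{itemize}
\item The symbol $h_1$ contributes $O(\rho^{-4-2s_0})$.
\item By \eqref{h0}, the part of $h_0$ in $V'$ contributes $O\big(\rho^{-2}(\|w\|_{\LL^\infty(V')}+\rho^{-s})\big)$.
\item At a fixed positive distance the kernel in \eqref{ext} is $O(\rho^{-2})$. By \eqref{h0}, the part of $h_0$ outside $V'$ contributes $O(\rho^{-4-2s_0})$.
\end{itemize}
Adding \eqref{jack}, we obtain
\[
\|w\|_{\LL^\infty(V)}\le CL^{-2}\|w\|_{\LL^\infty(V')}+CL^{-s}+CL^{-4-2s_0}.
\]
Iterating $\lceil s/2\rceil$ times over open sets between $K$ and $U$ proves \eqref{est2}. \qed

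\section{Proof of Theorem \ref{T3}}
\noindent{\it 5.1. Preliminaries.}
Suppose that $n_1,n_2$ satisfy \eqref{adm} and
\begin{equation}\label{match}
Q(u,u')=0\quad\text{for all partial waves $u,u'$ of degrees less than }N .
\end{equation}
By the addition theorem and \eqref{bessel}, the part of degree at least $N$ of $G_0^+(x-\cdot)$, $|x|=r$, has norm at most $Ce^{-cN}$ in $\LL^2(B_{r_1})$. For a plane wave the corresponding bound is $(C/N)^N$. By \eqref{Q}, the near-field data differ by at most $Ce^{-cN}$ and the far-field data by at most $(C/N)^N$.

In either case the data are $\delta$-close when $N=\lceil C_1L\rceil$ with a large fixed $C_1$. It therefore suffices to construct, for all large $N$, pairs satisfying \eqref{match} and the asserted bounds with $N$ in place of $L$.

\medskip
\noindent{\it 5.2. Proof of part (a).}
Choose cylindrical coordinates $(\varrho,\varphi,x_3)$ in which $x_0=(\varrho_0,0,0)$. Fix a nonnegative $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$, and put
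\[
g_N=N^{-s-1}\beta(N(\varrho-\varrho_0))\,\beta(Nx_3)\sum_{j\in\mathbb Z}\beta(j/N-3)e^{ij\varphi}.
\]
Then $g_N(x_0)\ge cN^{-s}$, and Poisson summation gives
\[
|\partial^\nu g_N|\le C_\nu N^{|\nu|-s}(1+N|x-x_0|)^{-4}.
\]
So $g_N$ is bounded in $C^s$, and in $\mathbb W^{m,1}$ when $s=m-3$.

Let $\chi\in C_c^\infty(B_{r_1})$ be radial, nonnegative, and equal to $1$ near $\{|x|=\varrho_0\}$. Set $n_2=1+i\epsilon\chi$ and $n_1=n_2+\epsilon g_N$. For a small fixed $\epsilon>0$ and large $N$, all the a priori conditions hold.

The operators $S_2$ and $G_0^+$ preserve Fourier modes in $\varphi$, while $w$ contains only modes greater than $2N$. Moreover $S_1=\sum_{i\ge0}(S_2G_0^+w)^iS_2$. Hence, for partial waves $u,u'$ of degrees less than $N$, both $S_1u$ and $S_2u'$ contain only modes greater than $-N$. The integrand of $Q(u,u')$ has only positive modes, and \eqref{match} follows. \qed

\medskip
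\noindent{\it 5.3. Proof of part (b).}
By scaling we may take $r_1=1$. Put $t=\ln|x|$ and $I=(\ln r',\ln r'')$. For radial $n$, the function $|x|^{-1/2}y(t)Y_\ell(x/|x|)$ solves \eqref{eq} away from the origin exactly when
\begin{equation}\label{rad}
y''=(\kappa^2-\omega^2e^{2t}n)y,\qquad \kappa=\ell+\tfrac12 .
\end{equation}

\emph{Step 1: a shell that does not reflect the first $N$ waves.} For real $p\in C_c^\infty(I)$ and $\kappa\in\mathbb C$, solve
\begin{equation}\label{dirac}
u_1'=pu_2,\qquad u_2'=-2\kappa u_2+pu_1,\qquad (u_1,u_2)=(1,0)\ \text{ to the left of }I .
\end{equation}
Let $\mathsf a(\kappa),\mathsf b(\kappa)$ be the values of $u_1,u_2$ at the right endpoint of $I$. Differentiation shows that $y_\kappa=e^{\kappa t}(u_1+u_2)$ satisfies
\[
y_\kappa''=(\kappa^2+V)y_\kappa,\qquad V=p'+p^2 .
\]
For real $\kappa$, the number $\mathsf b(\kappa)$ is a real, continuous, odd function of $p$.

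Divide $I$ into $3N$ equal intervals. Let $\beta_j$ be a fixed nonzero real bump, rescaled to the $j$-th interval. Take
\[
p=\epsilon N^{-1-s_0}\sum_{j=1}^{3N}\xi_j\beta_j,\qquad \xi_j\in[-1,1],
\]
with a small fixed $\epsilon>0$. We claim that the $\xi_j$ can be chosen so that at least $N$ of them equal $\pm1$ and
\begin{equation}\label{bzero}
\mathsf b(1)=\mathsf b(-1)=0,\qquad \mathsf b(\ell+\tfrac12)=0\quad\text{for }0\le\ell<N .
\end{equation}
Let $H$ run over the unit sphere $S^{N+2}$ in the space of real polynomials of degree at most $N+2$. Each $H$ is nonzero at $N$ or more of the points $1,\dots,3N$. By compactness, the $N$-th largest of the numbers $|H(j)|$ is at least some $d_N>0$ independent of $H$. Put $\xi_j=\max(-1,\min(1,H(j)/d_N))$. The $N+2$ quantities in \eqref{bzero} then define an odd continuous map $S^{N+2}\to\R^{N+2}$. It has a zero by the Borsuk--Ulam theorem, which proves the claim.

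For this choice,
\begin{equation}\label{p}
\begin{gathered}
\|V\|_{C^{s_0}}\le C\epsilon,\qquad \|p\|_\infty\le CN^{-1-s_0},\\
\|p\|_2\ge cN^{-1-s_0},\qquad \|p'\|_2\le CN\|p\|_2 .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the transmission factor.} Put $\mathsf a=\mathsf a(1)$. Clearly $\mathsf a\to1$ as $N\to\infty$. We show that
\begin{equation}\label{shift}
\ln\mathsf a\ge cN^{-4-2s_0}.
\end{equation}
By \eqref{dirac}, $(|u_1|^2-|u_2|^2)'=4\operatorname{Re}\kappa\,|u_2|^2$. Thus $|\mathsf a(\kappa)|\ge1$ for $\operatorname{Re}\kappa>0$, and $\ln|\mathsf a(\kappa)|$ is a nonnegative harmonic function in that half-plane. Harnack's inequality gives $\ln\mathsf a\ge N^{-1}\ln|\mathsf a(N)|$.

Iteration of the integral form of \eqref{dirac} gives
\[
\mathsf a(N)=1+\iint_{t'<t}p(t)p(t')e^{-2N(t-t')}\,dt'dt+O(N^{-2}\|p\|_\infty^4).
\]
By Plancherel's theorem, Jensen's inequality and \eqref{p}, the double integral equals
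\[
\frac1{2\pi}\int_{\R}\frac{2N|\hat p(\tau)|^2}{4N^2+\tau^2}\,d\tau\ \ge\ \frac{2N\|p\|_2^2}{4N^2+\|p'\|_2^2/\|p\|_2^2}\ \ge\ cN^{-3-2s_0}.
\]
The remainder is $O(N^{-6-4s_0})$, so \eqref{shift} follows.

\smallskip
\emph{Step 3: the indices.} For each $\kappa$ in \eqref{bzero}, the function $y_\kappa$ equals $e^{\kappa t}$ to the left of $I$ and $\mathsf a(\kappa)e^{\kappa t}$ to the right. The Wronskian of $y_1,y_{-1}$ is constant, so $\mathsf a(-1)=1/\mathsf a$. Hence $\Phi=\mathsf a^{-1}y_1+\mathsf a\,y_{-1}$ equals $2\cosh(t-\ln\mathsf a)$ to the left of $I$ and $2\cosh t$ to the right. By \eqref{dirac} and \eqref{p}, $\Phi\to2\cosh t$ in $C^1(\bar I)$, so $\Phi>0$ for large $N$.

Let $W=\Phi'/\Phi$, so that $W'+W^2=1+V$. The Darboux transform $\tilde y_\kappa=y_\kappa'-Wy_\kappa$ satisfies
\begin{equation}\label{darb}
\tilde y_\kappa''=(\kappa^2+2W^2-2-V)\tilde y_\kappa .
\end{equation}
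Define
\[
n_1^0=\frac{2+V-2W^2}{\omega^2|x|^2},\qquad n_2^0=\frac{2-2\tanh^2t}{\omega^2|x|^2}=\frac{8}{\omega^2(1+|x|^2)^2}.
\]
The second index is Maxwell's fish-eye. The first coincides with it for $|x|\ge r''$ and is a dilated fish-eye inside the shell:
\begin{equation}\label{fish}
n_1^0=\frac{8\mathsf a^2}{\omega^2(\mathsf a^2+|x|^2)^2},\qquad |x|\le r' .
\end{equation}
Set $n_j=1+\chi(n_j^0-1)$, where $\chi\in C_c^\infty(B_1)$ is radial, $0\le\chi\le1$, and $\chi=1$ on $B_{r''}$.

These indices are real and smooth, and they are positive for small $\epsilon$ and large $N$. By \eqref{p} and the Riccati equation for $W$, they are bounded in $C^{s_0}(\R^3)$ uniformly in $N$. By the explicit formulas, they are uniformly bounded in $C^s(U)$. The derivative of \eqref{fish} with respect to $\mathsf a$ is at most $-c$ for $\mathsf a$ near $1$. So \eqref{shift} gives $n_2-n_1\ge cN^{-4-2s_0}$ throughout $B_{r'}$.

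It remains to check \eqref{match}. Let $\kappa=\ell+\frac12$ with $\ell<N$. For $t\le\ln r''$, the solutions of \eqref{rad} that are regular at the origin are the multiples of $\tilde y_\kappa$ for $n_1$, by \eqref{darb}, and the multiples of $(\kappa-\tanh t)e^{\kappa t}$ for $n_2$. By \eqref{bzero}, their Cauchy data at $t=\ln r''$ are proportional. Green's formula in $B_{r''}$ therefore gives $Q(u,u')=0$ for partial waves of the same degree $\ell<N$. For different degrees, $Q(u,u')=0$ by orthogonality of spherical harmonics. This proves \eqref{match} and part (b). \qed

\end{document}
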